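# Derivation of all quantum cellular automata with up to four components on the body-centred cubic lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the unitary constraint for homogeneous, linear, nearest-neighbour quantum cellular automata on the body-centred cubic lattice with at most four components. We assume neither isotropy nor any ansatz, and the transition matrix at the centre of the cell is arbitrary. When that matrix vanishes, every solution is a planar automaton multiplied, on one side or on both, by shifts along the third axis. When it does not, it can only enter through the Dirac coupling, which earlier derivations assumed. We deduce the isotropic automata and thereby settle the three- and four-dimensional cases left open in [P. Raynal, Phys. Rev. A 95, 062344 (2017)]. We also show that, for any number of components, anticommuting velocity matrices fix the massless dispersion relation up to one parameter. Every value of this parameter is attained by an isotropic four-component automaton.

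## I. Introduction

Cellular automata were conceived as arrays of simple machines with complex collective behaviour [1]. Their quantum version, which goes back to Feynman [2], raises the question of which wave equations can emerge from a discrete, local and unitary rule. Bialynicki-Birula obtained the Weyl and Dirac equations from automata on the body-centred cubic (BCC) lattice [3], and Meyer showed that a single component gives only trivial dynamics [4]. D'Ariano and Perinotti derived the isotropic two-component automata, known as Weyl automata [5]. Raynal shortened their derivation with Gram matrices and allowed for a transition matrix at the centre of the cell [6]. D'Ariano, Erba and Perinotti later extended the two-component classification to all lattices of dimension at most three [7], and also solved the two-component unitarity equations on the BCC lattice [8].

With more components, the known solutions start from a chosen form. The Dirac automata of [5] couple two Weyl automata through constant blocks, and those of [6] keep the algebraic form of the two-component solution. Other constructions start from a product of shifts along the three axes [9,10], or live on the simple cubic lattice [11]. Ref. [6] closes by leaving the three- and four-dimensional cases open. Products of shifts cannot be taken for granted here. They exhaust the walks on a line [12], but in several variables there are unitary polynomial matrices with no factorisation of minimal degree [13] (see also the discussion in [14]).

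In the present paper we find all automata on the BCC lattice with at most four components, isotropic or not. We cut the automaton into planar slices and keep track of the order in which two shifts act in each slice. This either produces an explicit factorisation or forces the transition matrices to generate a Clifford algebra. In the latter case Gram matrices, the tool of [6], show that four components are too few.

Section II sets up the problem and separates the central transition matrix from the others. Section III solves the case where this matrix vanishes. Section IV restores it, imposes isotropy, and examines the continuum limit for any number of components. Section V concludes.

## II. Quantum cellular automata

We use the framework of [5,6]. The neighbours of a vertex lie at $\pm\mathbf h_j$, where

$$\mathbf h_1=(1,1,1),\quad \mathbf h_2=(1,-1,-1),\quad \mathbf h_3=(-1,1,-1),\quad \mathbf h_4=(-1,-1,1).$$

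An *automaton* with $d$ components is a $d\times d$ matrix function

$$\mathcal A(\mathbf k)=A_0+\sum_{j=1}^4\left(e^{i\mathbf k\cdot\mathbf h_j}A_j+e^{-i\mathbf k\cdot\mathbf h_j}A_{-j}\right)\tag{1}$$

that is unitary for every $\mathbf k\in\mathbb R^3$. Any transition matrix may vanish.

A constant unitary is called a *coin*. We say that $\mathcal A$ and $C\mathcal AC'$ are *equivalent* when $C$ and $C'$ are coins. The automaton is *normalised* if $\mathcal A(\mathbf 0)=1$. Every automaton is a coin times a normalised one, and equivalent normalised automata are unitarily conjugate. The *velocity matrices* of a normalised automaton are the Hermitian matrices $\Gamma_a=-i\,\partial_{k_a}\mathcal A(\mathbf 0)$, with $a=x,y,z$.

The automaton is *isotropic* if

$$\mathcal A(l\mathbf k)=R_l\mathcal A(\mathbf k)R_l^\dagger\qquad(l\in L),\tag{2}$$

where $L$ is a group of lattice automorphisms that permutes $\mathbf h_1,\dots,\mathbf h_4$ transitively and $R$ is a projective unitary representation. The coin $\mathcal A(\mathbf 0)$ then commutes with $R$. Isotropy will not be used before Section IV B.

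We call an automaton *centre-free* if $A_0=0$. With $c_a=\cos k_a$ and $s_a=\sin k_a$, its entries are then linear forms in each pair $(c_a,s_a)$. A *planar* automaton is a unitary matrix of this kind in two variables. In one variable, a normalised unitary matrix of this kind is a *shift*

$$S_a=e^{ik_a\Gamma_a}=c_a+is_a\Gamma_a,\qquad \Gamma_a=\Gamma_a^\dagger,\quad \Gamma_a^2=1 .$$

Homogeneous identities that hold for infinitely many $k_a$ modulo $\pi$ extend to complex $(c_a,s_a)$, with $\dagger$ acting on the coefficients only. We will also use the following consequence of unique factorisation.

**(R)** A homogeneous polynomial matrix of rank one equals $b\,\tilde b^\dagger$, where $b$ and $\tilde b$ are polynomial vectors whose degrees in each pair $(c_a,s_a)$ add up to that of the matrix.

The central matrix can be separated from the others in any dimension.

**Lemma 1.** *Every automaton is equivalent to a direct sum of blocks*

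$$im+nH_m(\mathbf k),\qquad n=\sqrt{1-m^2},\tag{3}$$

*one for each singular value $m$ of $A_0$. The block with $m=1$ is constant. For $m<1$, $H_m$ is a centre-free automaton, and it is Hermitian if $m>0$.*

*Proof.* By the singular value decomposition we may take $A_0=iM$ with $M\ge0$. The matrix $J=\mathcal A-A_0$ changes sign under $k_x\to k_x+\pi$, so both $iM\pm J$ are unitary. Hence

$$J^\dagger J=JJ^\dagger=1-M^2,\qquad MJ=J^\dagger M .$$

Evaluating $JJ^\dagger J$ in two ways shows that $J$ commutes with $M^2$, and so with $M$. On an eigenspace of $M$ with $m>0$, the last identity gives $J=J^\dagger$. ∎

## III. Derivation of the centre-free automata

Our main result is the following.

**Theorem 1.** *Let $U$ be a normalised centre-free automaton with $d\le4$. After a permutation of the axes, there is a normalised planar automaton $V(k_y,k_z)$ such that one of the following holds.*

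*(a) $U=S_xV$ or $U=VS_x$ for a shift $S_x$.*

*(b) $d=4$ and*

$$U=e^{\mp ik_x}\,e^{\pm2ik_x uu^\dagger}\;V\;e^{\pm2ik_x vv^\dagger},\tag{4}$$

*where $u,v$ are unit vectors with $u^\dagger V(k_y,k_z)v=0$ for all $k_y,k_z$.*

*Conversely, all these expressions are automata. For $d\le3$, $U$ is a product of three shifts.*

The planar automata are listed in Lemma 2, and the condition on $u,v$ is solved in Section III G. The converse is immediate. With the upper signs, for instance, Eq. (4) expands to

$$U=e^{-ik_x}V+\left(e^{ik_x}-e^{-ik_x}\right)\left(uu^\dagger V+Vvv^\dagger\right),\tag{5}$$

which is of the form (1). We now prove the direct statement.

### A. Planar automata

The next lemma refines the classical decomposition of two projectors [15]. It is analogous to the splitting of reversible two-slot processes into two causal orders [16].

**Lemma 2.** *Let $V(k_x,k_y)$ be a normalised planar automaton of any size. Then $\mathbb C^d$ is an orthogonal sum of subspaces invariant under $\Gamma_x$ and $\Gamma_y$. On one of them the two matrices commute and $V=S_xS_y=S_yS_x$. The others are two-dimensional blocks on which they do not commute, and on which either $V=S_xS_y$ (type $xy$) or $V=S_yS_x$ (type $yx$).*

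*Proof.* Write $V=c_xc_y+is_xc_y\Gamma_x+ic_xs_y\Gamma_y-s_xs_yT$ and $G=\Gamma_x\Gamma_y$. Comparing coefficients in $V^\dagger V=(c_x^2+s_x^2)(c_y^2+s_y^2)$ shows that the $\Gamma_a$ are Hermitian involutions, that $T$ is unitary, and that

$$\Gamma_aT\Gamma_a=T^\dagger,\qquad T+T^\dagger=G+G^\dagger .$$

So $T$ and $G$ are commuting unitaries with the same real part. On each joint eigenspace, $T=G$ or $T=G^\dagger$.

Each $\Gamma_a$ conjugates $(T,G)$ into $(T^\dagger,G^\dagger)$. It therefore preserves the three subspaces on which $T=G=G^\dagger$, $T=G\ne G^\dagger$ and $T=G^\dagger\neq G$. The equality $T=G$ means $V=S_xS_y$, and $T=G^\dagger$ means $V=S_yS_x$. Finally, a joint eigenvector $w$ with non-real eigenvalue spans a block together with $\Gamma_xw$. ∎

Now fix $k_z$ in a centre-free automaton. The resulting *slice*

$$U=\sum_{\epsilon,\delta=\pm}A_{\epsilon\delta}(k_z)\,e^{i(\epsilon k_x+\delta k_y)}$$

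is a coin $C=U(0,0,k_z)$ times a normalised planar automaton. Let $P_\pm$ and $Q_\pm$ be the spectral projectors of the two velocity matrices of the latter. They have rank one in each block, and

$$A_{\epsilon\delta}=CP_\epsilon Q_\delta\ \ \text{(type }xy),\qquad A_{\epsilon\delta}=CQ_\delta P_\epsilon\ \ \text{(type }yx).\tag{6}$$

Consequently the ranks of

$$X=A_{++}A_{-+}^\dagger\qquad\text{and}\qquad X'=A_{++}A_{+-}^\dagger\tag{7}$$

count the blocks of type $xy$ and of type $yx$, respectively.

We call the pair of axes $(x,y)$ *ordered* if $X$ or $X'$ vanishes identically in $k_z$, and *mixed* otherwise. The other pairs are treated likewise. For a mixed pair, all but finitely many slices modulo $\pi$ contain both types, so $d\geq4$. If $d=4$, these slices consist of exactly one block of each type.

### B. Unitary constraint

We associate with $U$ the Hermitian automaton

$$H=\begin{bmatrix}0&U\\U^\dagger&0\end{bmatrix}=\sum_j\left(e^{i\mathbf k\cdot\mathbf h_j}B_j+e^{-i\mathbf k\cdot\mathbf h_j}B_j^\dagger\right).\tag{8}$$

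Put $N_j=\{B_j,B_j^\dagger\}$. Collecting equal frequencies in $H^2=1$ gives

$$B_j^2=0,\qquad \{B_i,B_j^\dagger\}=0\ \ (i\ne j),\qquad \sum_jN_j=1,\tag{9}$$

$$\begin{aligned}Z_x&:=\{B_1,B_2\}=-\{B_3,B_4\}^\dagger,\\ Z_y&:=\{B_1,B_3\}=-\{B_2,B_4\}^\dagger,\\ Z_z&:=\{B_1,B_4\}=-\{B_2,B_3\}^\dagger .\end{aligned}\tag{10}$$

For a given axis $a$, write $U=e^{ik_a}U_++e^{-ik_a}U_-$. We call a constant vector $u\ne0$ *one-way* if $u^\dagger U_\pm\equiv0$ or $U_\pm u\equiv0$ for some axis and some sign. Automata of the forms (a) and (b) have one-way vectors.

**Lemma 3.** *If some $Z_a$ is singular, then $U$ has a one-way vector.*

*Proof.* Take $a=x$. The coefficient of $e^{ik_x}$ in $H$ is a combination of $B_1,B_2,B_3^\dagger,B_4^\dagger$. These four matrices square to zero. The first expression for $Z_x$ shows that it commutes with $B_1,B_2$, and the second that it commutes with $B_3^\dagger,B_4^\dagger$.

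The four matrices therefore preserve $\ker Z_x$, where they all anticommute. Apply to a non-zero vector of this kernel a longest product of them that does not annihilate it. The result $(u,v)\neq0$ is annihilated by all four. Hence $U_+v\equiv0$ and $u^\dagger U_-\equiv0$. ∎

### C. Automata with an ordered pair

Suppose that one pair is ordered. We label the axes so that no slice at fixed $k_x$ has a block of type $zy$. Lemma 2 then gives

$$U(\mathbf k)=U(k_x,k_y,0)\,S_x^{-1}\,U(k_x,0,k_z).\tag{11}$$

Let $K$ be the sum of the $xy$ blocks of $U(k_x,k_y,0)$, and $K'$ the sum of the $zx$ blocks of $U(k_x,0,k_z)$. Their projectors $\Pi$ and $\Pi'$ commute with $S_x$, and Eq. (11) becomes

$$\begin{aligned}U={}&S_xS_y\Pi S_x^{-1}\Pi'S_zS_x+S_xS_y\Pi(1-\Pi')S_z\\&+S_y(1-\Pi)\Pi'S_zS_x+S_yS_x(1-\Pi)(1-\Pi')S_z .\end{aligned}\tag{12}$$

Only the first term can contain the forbidden frequencies $e^{\pm3ik_x}$. With $P_\pm=(1\pm\Gamma_x)/2$, their absence means

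$$P_\pm\Gamma_y\,\Pi P_\mp\Pi'\,\Gamma_zP_\pm=0 .$$

The velocity matrices do not commute in any block. So $P_\pm\Gamma_y$ is injective on $P_\mp K$, and $P_\mp\Pi'\Gamma_zP_\pm$ has range $P_\mp K'$. It follows that $\Pi P_\mp\Pi'=0$ for both signs, that is, $K\perp K'$.

If $K=0$, Eq. (11) reads $U=S_y\,U(k_x,0,k_z)$. If $K'=0$, it reads $U=U(k_x,k_y,0)\,S_z$. Both are of the form (a).

Otherwise $d=4$, $\Pi'=1-\Pi$, and

$$U=S_xS_yS_z\Pi+S_yS_zS_x\Pi'$$

is a direct sum of two two-component automata. It has the form (b), where $V=S_yS_z$ and $u\in K$, $v\in K'$ are the eigenvectors of $\Gamma_x$ with eigenvalue $1$.

For $d\le3$ every pair is ordered, so (a) holds. The planar factor has at most one block, and $U$ is a product of three shifts. From now on $d=4$ and all three pairs are mixed.

### D. Mixed automata with a one-way vector

Suppose that $U$ has a one-way vector $u$. The form (b) is preserved by taking the adjoint and by reversing an axis. We may therefore assume that $u^\dagger U_-\equiv0$ for the axis $x$, with $\|u\|=1$.

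Let $V=U(0,k_y,k_z)$. Then $U_+=FV$ for a projector $F(k_y,k_z)$, and $Fu=u$. A slice with two blocks shows that $F$ has rank two, and this rank is constant by continuity.

By Eq. (6), the part of the range of $U_+$ that comes from a block of type $yx$ moves with $k_y$. So $F$ depends on $k_y$, and in the same way it depends on $k_z$.

Now apply (R) to the rank-one matrix $(1-uu^\dagger)U_+=(F-uu^\dagger)V$. Its range depends on both variables, so its row space is spanned by a constant vector $v^\dagger$, which we normalise. The rank-one projector $V^\dagger(F-uu^\dagger)V$ is thus $vv^\dagger$. Hence

$$U_+=uu^\dagger V+Vvv^\dagger,\qquad u^\dagger Vv=0,$$

which is Eq. (5).

It remains to show that a one-way vector always exists. We suppose that there is none, so that all $Z_a$ are invertible by Lemma 3, and derive a contradiction.

### E. Reduction to a Clifford algebra

Consider the slices at fixed $k_z$, and the matrix of quadratic forms in $(c_z,s_z)$

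$$N=A_{++}A_{++}^\dagger+A_{--}A_{--}^\dagger .$$

By Eq. (6), $N$ acts on the image under $C$ of the $xy$ block as the number $\alpha=\operatorname{tr}P_+Q_+$, the trace being taken in that block. It acts on the image of the $yx$ block as the corresponding number $\alpha'$. We claim that $\alpha\equiv\alpha'$.

By (R), the matrix $X$ of Eq. (7) equals $b\,\tilde b^\dagger$, with $\deg b+\deg\tilde b=2$. By Eq. (6), $b$ and $\tilde b$ form an orthogonal basis of the image of the $xy$ block, and

$$b^\dagger A_{-\delta}=0,\qquad\tilde b^\dagger A_{+\delta}=0 .$$

If either vector had a constant direction, it would be one-way. So both are linear in $(c_z,s_z)$ with independent coefficient vectors, and neither vanishes at any complex $(c_z,s_z)\ne0$.

Since $Nb=\alpha b$, the rational function $\alpha$ has no poles. It is therefore a real quadratic form, and so is $\alpha'=\frac12\operatorname{tr}N-\alpha$. The forms $q=b^\dagger b$ and $\tilde q=\tilde b^\dagger\tilde b$ are positive definite. With $\rho=c_z^2+s_z^2$, Eq. (6) gives

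$$q\tilde q=\operatorname{tr}XX^\dagger=\alpha(\rho-\alpha),\tag{13}$$

$$N-\alpha'=(\alpha-\alpha')\left(\frac{bb^\dagger}{q}+\frac{\tilde b\tilde b^\dagger}{\tilde q}\right).\tag{14}$$

Suppose that $\alpha\not\equiv\alpha'$. Each of $q$ and $\tilde q$ has two complex-conjugate zeros on the projective line. If the two forms were not proportional, these four zeros would be distinct. The left side of Eq. (14) is a polynomial, so $\alpha-\alpha'$ would vanish at all four, which is impossible for a non-zero quadratic form. Hence $\tilde q\propto q$.

As $q$ is irreducible over the reals, Eq. (13) makes both $\alpha$ and $\rho-\alpha$ multiples of $q$. Thus $\alpha\propto\rho$, that is, $\alpha$ does not depend on $k_z$.

The coefficient of $e^{i(k_x+k_y)}$ in $H$ is $e^{ik_z}B_1+e^{-ik_z}B_4^\dagger$. Its anticommutator with its adjoint is

$$N_1+N_4+e^{2ik_z}Z_z+e^{-2ik_z}Z_z^\dagger=\begin{bmatrix}N&0\\0&A_{++}^\dagger A_{++}+A_{--}^\dagger A_{--}\end{bmatrix}.\tag{15}$$

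With $\alpha$ constant, the coefficient of $e^{8ik_z}$ in $\det(N-\alpha)\equiv0$ is the determinant of the upper block of $Z_z$. So $Z_z$ is singular, a contradiction. This proves the claim.

The lower block in Eq. (15) also has the eigenvalues $\alpha$ and $\alpha'$, so the whole matrix is a multiple of the identity for every $k_z$. Hence $Z_z$ and $N_1+N_4$ are scalars. The other two axes give the same conclusion for $Z_x$, $Z_y$, $N_1+N_2$ and $N_1+N_3$. Since $\sum_jN_j=1$, each $N_j$ is a scalar $\nu_j$. The $Z_a$ are non-zero, so no $B_j$ vanishes and $\nu_j>0$.

### F. Characterisation of the Gram matrices

Choose $\boldsymbol\kappa\in\mathbb R^3$ such that $y_a=-ie^{2i\kappa_a}Z_a$ is positive for each axis. Define Hermitian matrices $\xi_j,\eta_j$ by

$$\xi_j-i\eta_j=2e^{-i\pi/4}e^{i\boldsymbol\kappa\cdot\mathbf h_j}B_j .\tag{16}$$

Equations (9) and (10) become

$$\tfrac12\{\xi_i,\xi_j\}=(D+Y)_{ij},\qquad\tfrac12\{\eta_i,\eta_j\}=(D-Y)_{ij},\qquad\{\xi_i,\eta_j\}=0,\tag{17}$$

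where $D=\operatorname{diag}(\nu_1,\dots,\nu_4)$ has unit trace and

$$Y=\begin{bmatrix}0&y_x&y_y&y_z\\y_x&0&y_z&y_y\\y_y&y_z&0&y_x\\y_z&y_y&y_x&0\end{bmatrix}.$$

Half the anticommutator is an inner product on the real span of the $\xi_j$ and $\eta_j$. So $D\pm Y$ are Gram matrices, and the span has dimension

$$r=\operatorname{rank}(D+Y)+\operatorname{rank}(D-Y).$$

The diagonal of $Y$ vanishes, and each of its principal $3\times3$ minors equals $2y_xy_yy_z$. Therefore

$$\det(D+Y)-\det(D-Y)=4y_xy_yy_z\ne0,\tag{18}$$

and at most one of the two Gram matrices is singular.

Moreover, $D^{-1/2}YD^{-1/2}$ is traceless with spectrum in $[-1,1]$. If it had a double eigenvalue $\pm1$, its other two eigenvalues would be $\mp1$, and both Gram matrices would be singular. We conclude that $r\ge7$.

An orthonormal basis of the span thus contains seven anticommuting $8\times8$ involutions. They are block off-diagonal, so $\operatorname{diag}(1,-1)$ is an eighth. But eight anticommuting involutions require at least sixteen dimensions. This contradiction completes the proof of Theorem 1. ∎

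### G. The two-sided solutions

If the planar automaton in Eq. (4) does not contain both types of block, the pair $(y,z)$ is ordered and Section III C applies. Otherwise $V$ is equivalent to $V_1\oplus V_2$, with entries

$$(V_1)_{\epsilon\delta}=O_{\epsilon\delta}(\phi_1)\,e^{i(\epsilon k_y+\delta k_z)},\qquad (V_2)_{\delta\epsilon}=O_{\epsilon\delta}(\phi_2)\,e^{i(\epsilon k_y+\delta k_z)},$$

where $O(\phi)$ is the rotation by an angle $0<\phi<\pi/2$. For $u=(u_+,u_-,u'_+,u'_-)$, and $v$ written likewise, the condition $u^\dagger Vv\equiv0$ is

$$O_{\epsilon\delta}(\phi_1)\,u_\epsilon^*v_\delta+O_{\epsilon\delta}(\phi_2)\,u'^*_\delta v'_\epsilon=0\qquad(\epsilon,\delta=\pm).$$

These four linear equations for $v$ have determinant $\pm(u_+u_-u'_+u'_-)^*(\sin^2\phi_1-\sin^2\phi_2)$. A solution therefore exists exactly when $\phi_1=\phi_2$ or a component of $u$ vanishes.

## IV. Derivation of the Dirac automata

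### A. The central transition matrix

For a centre-free automaton $W$ and $0<m<1$, define the Dirac coupling

$$\mathcal D(W,m)=\begin{bmatrix}nW&im\\im&nW^\dagger\end{bmatrix}.\tag{19}$$

When $W$ is a Weyl automaton, this is the Dirac automaton of [5,6]. No other coupling is possible.

**Theorem 2.** *Every automaton with $d\le4$ is equivalent to a direct sum of an identity matrix, a centre-free automaton, and blocks $\mathcal D(W,m)$ in which $W$ is centre-free with one or two components. Any of these summands may be absent.*

*Proof.* Let $H$ be a Hermitian centre-free automaton of size $d\le4$. By Lemma 1, it suffices to find a constant subspace $K$ of dimension $d/2$ with $HK\perp K$. Indeed, $H$ is then block off-diagonal, and exchanging the block rows of $im+nH$ gives Eq. (19).

Write $H=e^{ik_x}H_++e^{-ik_x}H_+^\dagger$. Unitarity gives $H_+^2=0$ and $\{H_+,H_+^\dagger\}=1$. So $H_+$ is a partial isometry whose range equals its kernel, and $d$ is even. By Theorem 1 there is a one-way vector. After relabelling or reversing axes, we have $H_+u\equiv0$ for a unit vector $u$. For $d=2$, take $K=\mathbb Cu$.

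For $d=4$, the matrix $(1-uu^\dagger)H_+$ has rank one, and (R) gives

$$H_+=uw^\dagger+b\,\tilde b^\dagger,\qquad w=H_+^\dagger u .$$

The vectors $u,b$ span the kernel of $H_+$, the vectors $w,\tilde b$ span its complement, and all four are mutually orthogonal. There are three cases.

- If $b$ has a constant direction, take $K=\operatorname{span}(u,b)$.
- If $\tilde b$ has a constant direction, take $K=\operatorname{span}(u,\tilde b)$. This works because $Hu\propto w$ and $H\tilde b\propto b$.
- Otherwise one of $b,\tilde b$ depends only on $k_y$ and the other only on $k_z$. They then span two orthogonal planes inside the three-dimensional space $u^\perp$, which is impossible. ∎

Theorems 1 and 2 both fail for $d=8$. In Eq. (17), take $\nu_j=1/4$ and $y_a=1/12$. Then $D\pm Y\geq0$ and $r=7$, so the relations can be realised with seven anticommuting $8\times8$ involutions. The resulting $B_j$ satisfy Eqs. (9) and (10) and define a Hermitian automaton of size eight. It has no one-way vector, because such a vector would lie in the kernel of some $Z_a$ or $Z_a^\dagger$. It is not block off-diagonal in any basis, because the product of the seven involutions is a scalar.

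### B. Isotropy

A transitive group of permutations of the $\mathbf h_j$ contains either a four-cycle or the group $D_2$ of rotations by $\pi$ about the axes. We begin with $D_2$ and write $R_a$ for the rotation about the axis $a$. A *Weyl automaton* is a product of $S_x,S_y,S_z$, in any order, with anticommuting $2\times2$ velocity matrices.

**Theorem 3.** *Let $\mathcal A\ne1$ be a normalised automaton with $d\le4$ that is isotropic under $D_2$. Then either $d=2$ and $\mathcal A$ is a Weyl automaton, or $d=4$ and one of the following holds.*

*(i) $\mathcal A$ is the direct sum of a Weyl automaton with a second one or with the identity.*

*(ii) $\mathcal A$ is equivalent to $\mathcal D(W,m)$ with $W$ a Weyl automaton.*

*(iii) $\mathcal A$ has the form (a), with both factors covariant under $R$.*

*In particular, there is no such automaton with three components.*

*Proof.* The blocks of Lemma 1 are the eigenspaces of $A_0^\dagger A_0$. They are invariant under $R$, so each is isotropic.

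*Blocks of size at most three.* In a centre-free block, $R_a$ commutes with $\Gamma_a$ and anticommutes with the other two velocity matrices. So the $\Gamma_a$ are traceless and the size is even. For size two we get $R_a\propto\Gamma_a$, and the block is a Weyl automaton.

A block with $0<m<1$ also has even size. For size two it moves along a single diagonal $\pm\mathbf h_j$, so it is not isotropic.

The only candidate for $d=3$ is therefore a Weyl automaton plus a constant. But $R_xR_yR_x^{-1}R_y^{-1}$ is a scalar on the whole space. It would equal $-1$ on the first summand and $+1$ on the second.

*Blocks of size four with $0<m<1$.* The normalised block is $(-im+nH(\mathbf 0))(im+nH(\mathbf k))$. Its central matrix commutes with $R$, so $H$ is covariant. Also $H$ is irreducible, since otherwise it would involve at most two diagonals.

By Schur's lemma, the involution that anticommutes with every $H(\mathbf k)$ is unique up to sign. Hence each $R_l$ is block diagonal or block off-diagonal, and $W\circ l$ is equivalent to $W$ or to $W^\dagger$.

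The normalised $W$ is a product of three shifts, two of which do not commute. The group $D_2$ preserves the type of the block formed by these two, whereas the adjoint reverses it. So $W\circ l$ is conjugate to $W$ for every $l$. The argument given for size two shows that $W$ is a Weyl automaton.

*Centre-free blocks of size four.* In case (a), the two factors are the restrictions of $U$ to an axis and to a plane, so they are covariant.

In case (b), say with the upper signs, $U_+=uu^\dagger V+Vvv^\dagger$. A symmetry that reverses $k_x$ gives $U_-=u'u'^\dagger V+Vv'v'^\dagger$. Here $u'\perp u$ and $v'\perp v$, because $U_+$ and $U_-$ have orthogonal ranges and orthogonal row spaces. Adding the two expressions gives

$$V=\Pi V+V\Pi',\qquad \Pi=uu^\dagger+u'u'^\dagger,\quad\Pi'=vv^\dagger+v'v'^\dagger .$$

At $\mathbf k=\mathbf 0$ this reads $\Pi'=1-\Pi$. So $\Pi$ commutes with $V$ and with $U$, and $U=W_1\oplus W_2$ with two-component summands.

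If one summand is reducible, its shifts commute and can be put in the order of the other, so (a) holds. If both are irreducible, each $l$ fixes or exchanges their conjugacy classes. An exchange gives the summands a common order, and (a) holds again. Without an exchange, both are Weyl automata. ∎

Family (iii) can be written out, since $D_2$ has only two classes of projective representations.

- If the $R_a$ anticommute, then $R_a\propto\sigma_a\otimes1$ and $\Gamma_a=\sigma_a\otimes\tau_a$, with arbitrary $2\times2$ Hermitian involutions $\tau_a$. The planar factor is $V=S_yS_z\Pi+S_zS_y(1-\Pi)$, where $\Pi=1\otimes p$ and $p$ is any projector commuting with $\tau_y$ and $\tau_z$.
- If the $R_a$ commute, the velocity matrices permute the four characters of $D_2$ transitively, so $R$ is the regular representation. Each $\Gamma_a$ is any Hermitian involution that commutes with $R_a$ and anticommutes with the other two. No proper projector commutes with $R$, $\Gamma_y$ and $\Gamma_z$, so $U$ is a product of three shifts.

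The same reduction applies to a four-cycle, which we may take to be $g\mathbf k=(k_y,-k_x,-k_z)$. It exchanges the types $xy$ and $yx$. A two-component centre-free solution would thus have commuting traceless $\Gamma_x$ and $\Gamma_y$, so that $\Gamma_y=\pm\Gamma_x$. This contradicts $R_g\Gamma_xR_g^\dagger=-\Gamma_y$ and $R_g\Gamma_yR_g^\dagger=\Gamma_x$. Hence there is no non-trivial solution with $d\le3$.

For $d=4$, a factorisation (a) along $x$ implies one along $y$ on the same side, and therefore one along $z$. The steps above then leave three possibilities:

- the form (a) along $z$, with covariant factors;
- $W\oplus(W\circ g)$, with $W\circ g^2$ conjugate to $W$;
- $\mathcal D(W,m)$, with $W\circ g$ equivalent to $W^\dagger$.

### C. Continuum limit

A normalised automaton behaves as $1+i\mathbf k\cdot\boldsymbol\Gamma$ at small wave vectors. This generates Weyl or massless Dirac equations when the velocity matrices anticommute. The following result needs neither isotropy nor a bound on $d$.

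**Theorem 4.** *A normalised automaton of any size with pairwise anticommuting velocity matrices is a direct sum of automata, each of which satisfies*

$$\tfrac12\left(\mathcal A+\mathcal A^\dagger\right)=m^2+(1-m^2)\left(c_xc_yc_z+\lambda\,s_xs_ys_z\right)\tag{20}$$

*for constants $0\le m\le1$ and $-1\le\lambda\le1$.*

*Proof.* We treat each block of Lemma 1 separately, the case $m=1$ being trivial. Let $H$ be the Hermitian automaton of Eq. (3) if $m>0$, and that of Eq. (8) if $m=0$. Expand

$$\begin{aligned}H={}&E_0c_xc_yc_z+E_1c_xs_ys_z+E_2s_xc_ys_z+E_3s_xs_yc_z\\&+O_0s_xs_ys_z+O_1s_xc_yc_z+O_2c_xs_yc_z+O_3c_xc_ys_z .\end{aligned}$$

Put $L_i=\{E_i,O_i\}$. The identity $H^2=1$ shows that all eight coefficients are involutions, and that

$$\{E_i,O_j\}=0\ \ (i\neq j),\qquad \sum_{i=0}^3L_i=0,\qquad\{E_0,E_1\}=-\{O_2,O_3\},$$

together with the cyclic permutations of the last relation.

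The hypothesis says that $O_1,O_2,O_3$ anticommute. This is immediate for $m=0$. For $m>0$ it follows from $\Gamma_x^\dagger\Gamma_y=n^2O_1O_2$ and its permutations. Hence $\{E_0,E_j\}=0$ for $j\geq1$.

Now $L_0$ commutes with the involutions $E_0$ and $O_0$. It commutes with $E_j$, which anticommutes with both of them. For the same two reasons, each $O_j$ with $j\geq1$ commutes with $L_1$, $L_2$ and $L_3$, and therefore with $L_0$. So $L_0$ commutes with every $H(\mathbf k)$. On an eigenspace $L_0=2\lambda$ we have $|\lambda|\le1$ and

$$\tfrac12\{H(\mathbf 0),H(\mathbf k)\}=c_xc_yc_z+\lambda s_xs_ys_z .$$

For $m=0$, the left side consists of two copies of $\frac12(U+U^\dagger)$. For $m>0$, the Hermitian part of $(-im+nH(\mathbf 0))(im+nH(\mathbf k))$ is $m^2+\frac{n^2}2\{H(\mathbf 0),H(\mathbf k)\}$. Both cases give Eq. (20). ∎

The Weyl automata have $m=0$ and $\lambda=\pm1$. Every intermediate value occurs in family (iii). Take

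$$\tau_x=\lambda\sigma_z+\sqrt{1-\lambda^2}\,\sigma_x,\qquad \tau_y=\tau_z=1,\qquad p=\tfrac12(1+\sigma_z),$$

which gives the isotropic four-component automaton

$$U_\lambda=\left(c_x+is_x\,\sigma_x\otimes\tau_x\right)\left(c_yc_z+is_yc_z\,\sigma_y\otimes1+ic_ys_z\,\sigma_z\otimes1-is_ys_z\,\sigma_x\otimes\sigma_z\right).\tag{21}$$

Its velocity matrices anticommute, and their product $i\,1\otimes\tau_x$ is traceless. Both chiralities are thus present, and the limit is the massless Dirac equation. For $|\lambda|<1$, the coefficients of $U_\lambda$ generate all $4\times4$ matrices, so it is not a direct sum.

Multiplying out Eq. (21) shows that its eigenvalues $e^{\pm i\omega}$ obey

$$\cos\omega=c_xc_yc_z+\lambda s_xs_ys_z,\qquad \omega=|\mathbf k|-\lambda\frac{k_xk_yk_z}{|\mathbf k|}+O(|\mathbf k|^3).$$

At $\lambda=0$ the dispersion relation has the full symmetry of the cube, and the leading anisotropic correction of the Weyl automata is absent.

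The representation $R_a=\sigma_a\otimes1$ under which $U_\lambda$ is covariant differs from the spin rotations by factors of the chirality. One may instead require the spin rotations themselves, $R_x\propto\Gamma_y\Gamma_z$ and cyclically. The $\tau_a$ in family (iii) then agree up to sign, and the automaton splits into two Weyl automata. Under this stronger requirement, and up to coins, the only four-component automata with a Dirac limit are the sums of two Weyl automata and the Dirac automata of [5,6].

## V. Conclusion

We have determined all homogeneous linear automata on the BCC lattice with at most four components. They are assembled from shifts, coins and the Dirac coupling, and no symmetry is needed to reach this conclusion. Imposing isotropy leaves nothing non-trivial with three components. With four, it leaves the known Dirac automata together with further families, one of which reaches the massless Dirac equation without the leading anisotropy of the Weyl automata. For any number of components, a Weyl or Dirac limit fixes the dispersion relation of the normalised automaton to be Eq. (20).

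The classification is limited to nearest neighbours and to $d\le4$. Automata without a one-way vector exist for $d=8$, and we have not determined the smallest size at which they appear.

## References

[1] J. von Neumann, *Theory of Self-Reproducing Automata* (University of Illinois Press, 1966).

[2] R. P. Feynman, Int. J. Theor. Phys. **21**, 467 (1982).

[3] I. Bialynicki-Birula, Phys. Rev. D **49**, 6920 (1994).

[4] D. A. Meyer, J. Stat. Phys. **85**, 551 (1996).

[5] G. M. D'Ariano and P. Perinotti, Phys. Rev. A **90**, 062106 (2014), arXiv:1306.1934.

[6] P. Raynal, Phys. Rev. A **95**, 062344 (2017), arXiv:1703.05890.

[7] G. M. D'Ariano, M. Erba and P. Perinotti, Phys. Rev. A **96**, 062101 (2017), arXiv:1708.00826.

[8] G. M. D'Ariano, M. Erba and P. Perinotti, *Chirality from quantum walks without quantum coin*, arXiv:1902.10227, Appendix A.

[9] P. Arrighi, V. Nesme and M. Forets, J. Phys. A **47**, 465302 (2014).

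[10] L. Mlodinow and T. A. Brun, Phys. Rev. A **97**, 042131 (2018), arXiv:1802.03910.

[11] O. Lopez Acevedo and T. Gobron, *Quantum walks on Cayley graphs*, arXiv:quant-ph/0503078.

[12] C. Cedzich, T. Geib and R. F. Werner, *An algorithm to factorize quantum walks into shift and coin operations*, arXiv:2102.12951.

[13] H. Park, *Parametrized family of 2-D non-factorable FIR lossless systems and Gröbner bases*, Multidimens. Syst. Signal Process. **12** (2001).

[14] T. Farrelly, *Insights from Quantum Information into Fundamental Physics*, arXiv:1708.08897.

[15] P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).

[16] W. Yokojima, M. T. Quintino, A. Soeda and M. Murao, *Consequences of preserving reversibility in quantum superchannels*, arXiv:2003.05682.
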